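# Optimal union confidence intervals for causal effects with possibly invalid instruments

Claude

*Autonomous unpublished manuscript*

## Abstract

When up to $s$ of $L$ candidate instruments may be invalid, a confidence interval for a causal effect can be formed as a union of intervals, one for each possible set of invalid instruments. This paper determines which tests should be inverted and how short the union can be, for every design matrix, every $L$ and $s$, and every instrument strength. The main result is an analogue of the Neyman–Pearson lemma. One number, computed by convex programming, bounds the power of all unions of tests with convex acceptance regions. It also bounds the power of every procedure, of any form, that remains valid under strongly log-concave errors. Up to universal constants, the bounds are attained by using one composite instrument for each candidate set and choosing these instruments jointly. If all instruments are in fact valid, or the invalid ones are clearly invalid, the resulting 95% interval is within a factor 2.7 of the best expected standardized length. In contrast, unions of Anderson–Rubin tests, and even of individually most powerful tests, can lose a factor of nearly $L^{1/4}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time procedure comes close to the bound on all designs.

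## 1. Introduction

An instrument identifies a causal effect if it is associated with the exposure, has no direct effect on the outcome and is unconfounded. In Mendelian randomization and in economics, the last two conditions are often doubtful for some of the candidates. Kang, Cai & Small (2015) proposed to bound the number of invalid instruments, invert a standard test for each possible set of invalid instruments, and report the union; see also Kang et al. (2022). The union has guaranteed coverage. Their simulations showed that its length depends heavily on the test, and that rankings from the weak instrument literature can be reversed. They left open which test is best, and noted that the computation may be prohibitive.

Later work selects the valid instruments consistently (Guo et al., 2018; Windmeijer et al., 2021), or obtains uniformly valid intervals with length of order $n^{-1/2}$ for fixed $L$ (Guo, 2023); Kang et al. (2025) give a review. These results do not say how the best length depends on the correlations and strengths of the instruments. Near-optimal intervals are known when the violations lie in a convex set (Donoho, 1994; Armstrong & Kolesár, 2021). For a union of $M$ convex sets, the general minimax guarantees of Cai & Low (2004) and Juditsky & Nemirovski (2020) lose a factor that grows with $\log M$, and here $M=\binom Ls$. Sharp rates are available for the contaminated Normal location model, which corresponds to uncorrelated, equally strong instruments with a known first stage (Kotekal & Gao, 2025; Wang, Chai & Gao, 2026).

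This paper gives a power envelope for an arbitrary design, with constants that do not depend on $L$, $s$ or the design. It shows that the component tests should be linear, and that they should be chosen together. We then obtain a nearly shortest interval, a guarantee for arbitrary direct effects, and a computational lower bound.

The lower bounds on length split a Normal distribution into strongly log-concave pieces. That idea comes from the solution of Talagrand's convexity problem by Hua, Song & Tudose (2026), where the pieces have prescribed means. We also use a lemma of Song (2026), and Ercan (2026) gives a related geometric duality. In our version the means must lie near the null hypothesis, and the dual variables are the instruments that attain the bound.

## 2. Setup

### 2.1. Notation

Let $Y,D\in\mathbb R^n$ be the outcome and exposure, and let $Z$ be a fixed $n\times L$ matrix of instruments of rank $L<n$. Write $\mathcal Z$ for its column space, $P_Z$ for the projection onto $\mathcal Z$, and $R_Z=I-P_Z$. Fix $s<L$. The letter $B$ denotes a subset of $\{1,\dots,L\}$ of cardinality $c(B)=s$, and $Z_B$ the corresponding columns. Let $N_B=\{w\in\mathcal Z:w^TZ_B=0\}$, and let $Q_B$ be the projection onto $N_B$.

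The vector $G$ is standard Normal on $\mathcal Z$, and $\phi$ and $\Phi$ are the standard Normal density and distribution function. For $0<\alpha<1/2$, put $z_\alpha=\Phi^{-1}(1-\alpha)$ and $z=z_{\alpha/2}$.

### 2.2. Model and classes of confidence sets

We use the Normal model of Kang, Cai & Small (2015), in reduced form:

$$
Y=Z(\beta\gamma+\pi)+v_1,\qquad D=Z\gamma+v_2 .
$$

The rows of $(v_1,v_2)$ are independent $N(0,\Omega)$, with $\Omega$ known and positive definite. The causal effect is $\beta$. Instrument $j$ is invalid if $\pi_j\ne0$, and at most $s$ instruments are invalid. Nothing is assumed about $\gamma$. Put $g=Z\gamma$.

For a hypothesized effect $b$, let $\sigma_b^2=(1,-b)\Omega(1,-b)^T$ and $\delta_b=(\beta-b)/\sigma_b$. Then

$$
S_b=\frac{P_Z(Y-Db)}{\sigma_b}=m+G,\qquad m=\delta_bg+\frac{Z\pi}{\sigma_b}. \tag{1}
$$

The rest of the data is $A_b=\{P_Z(Y,D)\Omega^{-1}(b,1)^T,\ R_ZY,\ R_ZD\}$, which is independent of $S_b$. The power of a confidence set $C$ at $b$ is $\mathrm{pr}(b\notin C)$.

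**Definition 1.** A set $C$ is *convexly generated* at level $\alpha$ if, for every $b$ and every $\pi'$ with at most $s$ nonzero entries, there is an event $K\subseteq\{b\in C\}$ that is convex in $S_b$ for each value of $A_b$, and has probability at least $1-\alpha$ under $(b,\pi',\gamma')$ for every $\gamma'$.

This class contains the unions of Anderson–Rubin (1949), score (Kleibergen, 2002) and conditional likelihood ratio (Moreira, 2003) sets, with or without valid convex pretests. Convexity is a natural requirement, since admissible tests for a Normal mean against unrestricted alternatives have convex acceptance regions (Birnbaum, 1955).

Call a random vector in $\mathcal Z$ *strongly log-concave* if its density is the standard Normal density times a log-concave function. An example is $G$ truncated to a convex set.

**Definition 2.** A set $C$ is *robust* at level $\alpha$ if, for all parameter values, it has coverage at least $1-\alpha$ when the vector $G$ in $S_\beta$ is replaced by any strongly log-concave vector that has mean zero and is independent of $A_\beta$.

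Definition 2 places no restriction on the form of $C$. It asks only that coverage survive when the errors are more concentrated than Normal errors. The proof of Theorem 1 shows that a convexly generated set of level $\alpha$ is robust at level $2\alpha$.

## 3. Optimal Confidence Intervals With Invalid Instruments

### 3.1. A general procedure

A *system* $w=(w_B)$ is a choice of composite instruments $w_B\in N_B$, not all zero. If all are nonzero, write $u_B=w_B/\|w_B\|$. When $B$ contains the invalid instruments, $u_B^TS_\beta$ is standard Normal. Hence

$$
\bigcup_B\{b:\ |u_B^T(Y-Db)|\le z\sigma_b\} \tag{2}
$$

is convexly generated at level $\alpha$, however weak the instruments are. If $\Omega$ is unknown, coverage is retained by replacing $\sigma_b^2$ with $\|R_Z(Y-Db)\|^2/(n-L)$ and $z$ with a $t_{n-L}$ quantile.

The choice $w_B=Q_Bg$ is efficient for each $B$ separately. However, (2) excludes $b$ only when every statistic is large, so the dependence among the statistics matters as much as their means. We say that $w$ has *margin* $h$ at $m$ if

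$$
E\min_B\big\{w_B^T(m+G)-h\|w_B\|\big\}\ge0 . \tag{3}
$$

Lemma 1 in the appendix shows that all the statistics $u_B^T(m+G)$ then exceed $h$ with probability at least one half.

**Definition 3.** The *noncentrality* $\lambda(m)$ is the largest $h\ge0$ for which some system has margin $h$ at $m$. It is zero if there is no such $h$.

If there is only one set $B$, then $\lambda(m)=\|Q_Bm\|$, the usual noncentrality. In general the left side of (3) is concave in $w$. After normalizing $\sum_Bw_B^Tm=1$, we can therefore find $\lambda(m)$ by a one-dimensional search over convex programs.

### 3.2. Power under invalid instruments

**Theorem 1.** *Fix any $Z$, $s$, parameter $(\beta,\pi,\gamma)$ and value $b$, and let $m$ be as in (1).*

*(i) Suppose $\lambda(m)\ge z_\alpha$, and let $w$ have margin $\lambda(m)$ at $m$. The test that rejects when $\min_Bu_B^TS_b>z_\alpha$ has level $\alpha$ and power at least $\Phi\{\lambda(m)-z_\alpha\}$.*

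*(ii) Every convexly generated set of level $\alpha$ has power at most $2\Phi\{\lambda(m)-z_\alpha\}$.*

*(iii) For every $\tau>1$, every robust set of level $\alpha$ has power at most*

$$
\Phi\left\{\frac{\lambda(\tau m)}{(\tau^2-1)^{1/2}}-z_\alpha\right\}.
$$

All proofs are in the appendix. At $\alpha=0.05$, linear tests reach power one half once $\lambda(m)\ge1.65$, and no convexly generated set does so when $\lambda(m)\le0.97$. These numbers hold regardless of the number of sets in the union.

Replicating the design doubles the sample size and multiplies $m$ by $\sqrt2$. So, by (iii) with $\tau=\sqrt2$, whenever $\lambda(\sqrt2m)\ge z_\alpha$, no robust procedure is more powerful than the union of linear tests is with twice the data.

### 3.3. A nearly shortest interval

The system in Theorem 1 depends on the alternative. We now show that one system serves for all $b$.

Let $J$ be a set of at most $s$ instruments, to be thought of as the invalid ones. Define the *resolution* $\omega=\omega(s,J)$ as the smallest $\delta\ge0$ for which some system $(w_B)_{B\supseteq J}$ has margin $z$ at $\delta g$, the minimum in (3) being taken over $B\supseteq J$. With $\mu=\min_{B\supseteq J}\|Q_Bg\|$,

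$$
z/\mu\le\omega\le(z+L^{1/2})/\mu . \tag{4}
$$

Assume $\mu>0$, and take a system that attains $\omega$. Our proposal is

$$
C_J=\bigcup_{B\supseteq J}\{b:|u_B^TS_b|\le z\}\ \cup\ \bigcup_{B\not\supseteq J}\{b:\|Q_BS_b\|^2\le\chi^2_{L-s,1-\alpha}\}. \tag{5}
$$

This set is convexly generated at level $\alpha$ whether or not $J$ is the true invalid set. For $J=\emptyset$ it has the form (2).

Valid confidence sets must sometimes be unbounded when instruments can be weak (Dufour, 1997). We therefore compare the *standardized length*

$$
\ell(C)=\int_C|d\delta_b/db|\,db .
$$

It is always finite, and for a short interval near $\beta$ it is, to first order, the ordinary length divided by $\sigma_\beta$.

**Theorem 2.** *Suppose $\pi_j=0$ for $j\notin J$, and put $x=z|\delta_b|/\omega$.*

*(i) Every convexly generated set of level $\alpha$ has $\mathrm{pr}(b\in C)\ge1-2\Phi(x-z_\alpha)$. Every robust set of level $\alpha$ has $\mathrm{pr}(b\in C)\ge\Phi(z_\alpha-\sqrt2x)$ when $\sqrt2x<z$.*

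*(ii) If $x\ge z$, then $\mathrm{pr}(b\in C_J)\le\Phi(z-x)+\rho_b$, where $\rho_b$ is the probability that $b$ lies in the second union in (5).*

*(iii) If $\alpha=0.05$, then for every $C$ in either class,*

$$
E\ell(C_J)\le2.7\,E\ell(C)+\rho,\qquad\rho=\int\rho_b\,|d\delta_b/db|\,db .
$$

*Here $\rho=0$ if $J=\emptyset$. Otherwise $\rho\to0$ as $\min_{j\in J}|\pi_j|\to\infty$ with the other quantities fixed.*

The competitor $C$ may be tuned to the true parameter. If $c(J)=s$, then $\omega=z/\|Q_Jg\|$, the standardized half-length of the oracle interval. If $c(J)<s$, then $\omega$ also measures the cost of protecting against $s-c(J)$ further invalid instruments.

The set $C_J$ uses $g$ and $J$, but neither affects its coverage. They can be replaced by pilot estimates, computed from independent data and then treated as fixed. For $J$ one may use any consistent selection method. For $g$ we have the following guarantee.

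**Proposition 1.** *Given $\tilde g\in\mathcal Z$ and $r\ge0$, let $\tilde\omega$ be the smallest $\delta$ for which some system $(w_B)_{B\supseteq J}$ has margin $z+r\delta$ at $\delta\tilde g$, and use that system in (5). If $\|\tilde g-g\|\le r$ and $2r\omega<z$, then Theorem 2(ii) holds with $\tilde\omega$ in place of $\omega$, and*

$$
\omega\le\tilde\omega\le\frac{\omega}{1-2r\omega/z}.
$$

For fixed $L$ and strong instruments, $\omega=O(n^{-1/2})$. Any consistent estimate of $\gamma$ then allows $r=o(n^{1/2})$, so a vanishing fraction of the sample suffices for the pilot.

### 3.4. Arbitrary direct effects

Small direct effects cannot be selected consistently. To handle them, take $k\ge0$ with $s+k<L$. Suppose that $\omega^\dagger=\omega(s+k,\emptyset)$ is finite, and let $(w_F)$ attain it, where $F$ ranges over the sets of size $s+k$. Define

$$
C^\dagger=\bigcup_B\ \bigcap_{F\supseteq B}\{b:|u_F^TS_b|\le\omega^\dagger u_F^Tg\}.
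$$

**Theorem 3.** *The set $C^\dagger$ is convexly generated at level $\alpha$. For every $\pi$ with at most $k$ nonzero entries and every $b$ with $|\delta_b|\ge2\omega^\dagger$,*

$$
\mathrm{pr}(b\in C^\dagger)\le\Phi\big(z-z|\delta_b|/\omega^\dagger\big).
$$

Coverage again holds if a working vector is used in place of $g$. Taking $k=s$ and $\alpha=0.05$, Theorems 2 and 3 show that the smallest standardized distance at which a convexly generated set can have power one half, uniformly in $\pi$, lies between $0.49\,\omega(s,\emptyset)$ and $2\,\omega(2s,\emptyset)$.

### 3.5. Computation

Like the original union interval, $C_J$ enumerates subsets of instruments. No procedure can avoid this kind of cost without losing power.

Let $\kappa$ be the condition number of $Z^TZ$. Call a set *polynomial-time* if a randomized algorithm decides whether $b\in C$ in time polynomial in the size of the rational inputs $(Z,\Omega,s,b)$, reading binary digits of $Y$ and $D$. The algorithm may also be given $\gamma$.

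**Theorem 4.** *Let $\alpha=0.05$ and $\omega=\omega(s,\emptyset)$, and evaluate power at $\pi=0$.*

*(i) For a universal constant $c$, some polynomial-time 95% confidence set has power at least $0.95$ whenever $|\delta_b|\ge c(L\kappa)^{1/2}\omega$.*

*(ii) Let $d>0$ and $0<\epsilon<1/2$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time 95% confidence set has power at least $1/2$, on all designs, whenever $|\delta_b|\ge L^d\kappa^{1/2-\epsilon}\omega$.*

Part (ii) requires coverage only in the Normal model, with no convexity or robustness. Its proof adapts the exact cover reduction of Natarajan (1995).

## 4. Comparison With Existing Intervals

We evaluate the envelope in three designs, with $\pi=0$ and $J=\emptyset$.

**Proposition 2.**

*(i) If the instruments are equicorrelated with equal norms and $\gamma_1=\dots=\gamma_L\ne0$, then $w_B=Q_Bg$ attains $\omega$.*

*(ii) Suppose $Z^TZ=I$, $\gamma_j=a>0$ for all $j$, and $s\ge1$. Let $t$ be the expected average of the largest $L-s$ of $L$ independent standard Normal variables. Then*

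$$
\lambda(\delta g)=(L-s)^{1/2}(a|\delta|-t)_+ .
$$

*(iii) Suppose $Z^TZ=I$ and $L=s^2+2s$, with $\gamma_j=a$ for $s^2$ instruments and $\gamma_j=as^{1/2}$ for the others. As $s\to\infty$, $a\omega=O\{s^{-1}(\log s)^{1/2}\}$. Yet at $a|\delta_b|=s^{-1/2}/3$, the power of the Anderson–Rubin union and the power of (2) with $w_B=Q_Bg$ both tend to zero.*

The weights $Q_Bg$ are those of two-stage least squares with a known first stage. Part (i) agrees with the simulations of Kang, Cai & Small (2015), where the instruments were equicorrelated and two-stage least squares gave the shortest union when all were valid.

Part (ii) gives a sharp threshold. If $s/L\to\epsilon\in(0,1)$, then $t\to\phi(z_\epsilon)/(1-\epsilon)$. For $a|\delta_b|<t$, every convexly generated set has power at most $2\alpha$, and every robust set has power at most $\alpha$. The power of (2) tends to one as soon as $L^{1/2}(a|\delta_b|-t)\to\infty$.

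Part (iii) shows why the tests must be chosen jointly. Both standard unions lose a factor of order at least $L^{1/4}/(\log L)^{1/2}$, although the second uses the efficient test for every $B$.

## 5. Discussion

The noncentrality $\lambda$ plays the same role for a union of hypotheses that the distance to the null plays for a single linear hypothesis. Lemmas 1–3 use only that the null means form a finite union of subspaces. They therefore apply to other Normal problems in which at least one of several linear models is assumed correct.

Two limitations should be stated. First, the envelope concerns the classes in Definitions 1 and 2. A procedure that relies on exact Normality can do better by rejecting when the residuals are less dispersed than Normal errors, as the rates of Wang, Chai & Gao (2026) show in the location model. Theorem 1(iii) says that any substantial gain of this kind costs validity under strongly log-concave errors. Second, the bounds on worst-case power in Section 3.4 involve $s$ on one side and $2s$ on the other. We have not closed that gap.

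## Appendix 1

### Proofs

We use the following known results.

- (R1) If $f$ is concave, then $\mathrm{pr}\{f(G)\ge Ef(G)\}\ge1/2$ (Kwapień, 1994).
- (R2) If $\mathrm{pr}(G\in K)\ge1/2$, then $G$ is within distance $r$ of $K$ with probability at least $\Phi(r)$ (Borell, 1975).
- (R3) Marginals of log-concave functions are log-concave (Prékopa, 1973).
- (R4) A strongly log-concave vector has the law of $\Psi(G)$ for some 1-Lipschitz map $\Psi$ (Caffarelli, 2000).
- (R5) Let $W$ be independent of $G$. An event that has probability at most $\alpha$ for $(G,W)$ has probability at most $\Phi(\|e\|-z_\alpha)$ for $(G+e,W)$. This is the Neyman–Pearson lemma.

Lemmas 1 and 2 hold for any nonempty family of sets $B$.

**Lemma 1.** *Suppose $w$ has margin $h\ge0$ at $m$. Then:*

*(i) every $w_B$ is nonzero, and $u_B^Tm\ge h$;*

*(ii) $w$ has margin $\tau h$ at $\tau m$ for every $\tau\ge1$;*

*(iii) for every $r\ge0$, $\mathrm{pr}\{u_B^T(m+G)>h-r\text{ for all }B\}\ge\Phi(r)$.*

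*Proof.* Let $f(y)=\min_B(w_B^Ty-h\|w_B\|)$, which is concave. If some $w_B$ were zero, then $f\le0$. Since another component of $w$ is nonzero, $f(m+G)<0$ with positive probability, contradicting (3). Also $0\le Ef(m+G)\le w_B^Tm-h\|w_B\|$ for each $B$. This proves (i).

The vector $G$ has the law of $G/\tau$ plus an independent centred vector. Jensen's inequality gives $Ef(m+G/\tau)\ge Ef(m+G)\ge0$. Multiplying by $\tau$ proves (ii).

By (R1), $\mathrm{pr}\{f(m+G)\ge0\}\ge1/2$. Every $y$ within distance $r$ of $\{f\ge0\}$ has $u_B^Ty\ge h-r$ for all $B$. Equality has probability zero, so (R2) gives (iii). ∎

Normalizing $\sum_B\|w_B\|=1$, compactness and Lemma 1(i) show that the extrema defining $\lambda$, $\omega$ and $\tilde\omega$ are attained whenever they are taken over a nonempty set. The lower bound in (4) follows from Lemma 1(i). The upper bound follows by taking $w_B=Q_Bg/\|Q_Bg\|$ and using $E\|G\|\le L^{1/2}$.

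**Lemma 2.** *Let $S=m+G$. If $h>\lambda(m)$, there is a random set $\hat B$ such that $\mathrm{pr}(\hat B=B\mid S)$ is a positive log-concave function of $S$, and*

$$
\|Q_BE(S\mid\hat B=B)\|\le h\quad\text{for every }B. \tag{6}
$$

*Conversely, if any random set $\hat B$ satisfies (6) at its possible values, for some $h\ge0$, then $\lambda(m)\le h$.*

*Proof.* Let $h>\lambda(m)$. The function $E\max_B(h\|w_B\|-w_B^TS)$ is continuous and positively homogeneous in $w$. It is strictly positive for $w\ne0$, because no system has margin $h$. It therefore tends to infinity with $w$, and so does the larger continuous function

$$
H(w)=E\log\sum_B\exp\big(h\|w_B\|-w_B^TS\big).
$$

Let $w$ minimize $H$, and put

$$
p_B(y)=\frac{\exp(h\|w_B\|-w_B^Ty)}{\sum_{B'}\exp(h\|w_{B'}\|-w_{B'}^Ty)} .
$$

Each $\log p_B$ is an affine function minus a convex function, so it is concave. Draw $\hat B$ with probabilities $p_B(S)$.

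Fix $B$, $v\in N_B$ and $t>0$, and replace $w_B$ by $w_B+tv$. This cannot decrease $H$. Using $\|w_B+tv\|\le\|w_B\|+t\|v\|$ and $\log(1+y)\le y$, we obtain

$$
0\le E\big[p_B(S)\{\exp(th\|v\|-tv^TS)-1\}\big].
$$

Divide by $t$ and let $t\downarrow0$. Dominated convergence gives $v^TE\{Sp_B(S)\}\le h\|v\|Ep_B(S)$ for all $v\in N_B$, which is (6).

For the converse, suppose $w$ has margin $h'>h$. Evaluating the minimum in (3) at $\hat B$ gives

$$
0\le E\big(w_{\hat B}^TS-h'\|w_{\hat B}\|\big)\le(h-h')E\|w_{\hat B}\|.
$$

The right side is negative by Lemma 1(i), a contradiction. ∎

**Lemma 3** (Song, 2026; Hua, Song & Tudose, 2026). *A centred strongly log-concave vector $\eta$ has the law of $(G_++G_-)/2$, where $G_+$ and $G_-$ are standard Normal and possibly dependent.*

*Proof.* By (R4), take $\eta=\Psi(W_1)$ for a Brownian motion $W$ and a 1-Lipschitz $\Psi$. Then $\eta=\int_0^1M_t\,dW_t$, where $M_t=E\{\nabla\Psi(W_1)\mid W_t\}$ has operator norm at most one. For an independent Brownian motion $W'$, put

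$$
G_\pm=\eta\pm\int_0^1(I-M_tM_t^T)^{1/2}dW'_t .
$$

Both vectors are standard Normal by Lévy's characterization. ∎

*Proof of Theorem 1.* (i) Under the null hypothesis, $u_B^TS_b$ is standard Normal for any $B$ containing the invalid instruments, so the level is at most $\alpha$. The power bound is Lemma 1(iii) with $r=\lambda(m)-z_\alpha$.

(ii) Take $h>\lambda(m)$, and draw $\hat B$ from $S_b$ as in Lemma 2, independently of $A_b$. Condition on $\hat B=B$, and let $m_B=E(S_b\mid\hat B=B)$. By (6),

$$
S_b=Z\pi'/\sigma_b+e+\eta ,
$$

where $\pi'$ is supported on $B$, $e=Q_Bm_B$ has norm at most $h$, and $\eta=S_b-m_B$ is centred. The density of $\eta$ at $y$ is proportional to the standard Normal density times $\exp\{-y^T(m_B-m)\}p_B(y+m_B)$. Thus $\eta$ is strongly log-concave.

Under $(b,\pi',\gamma')$, the first component of $A_b$ has mean

$$
Z\big\{\gamma'\,(b,1)\Omega^{-1}(b,1)^T+\pi'\,(1,0)\Omega^{-1}(b,1)^T\big\}.
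$$

The coefficient of $\gamma'$ is positive, and the law of $A_b$ depends on the parameters only through this mean. We can therefore choose $\gamma'$ so that $A_b$ has the same law as under the true parameter.

Let $K$ be the event of Definition 1 for $(b,\pi')$. Write $\eta=(G_++G_-)/2$ as in Lemma 3, independently of $A_b$. By convexity, $(S_b,A_b)\in K$ whenever both points $(Z\pi'/\sigma_b+e+G_\pm,\ A_b)$ lie in $K$. If $e$ were zero, each of these points would have the law of the data under $(b,\pi',\gamma')$. By (R5), each therefore lies outside $K$ with probability at most $\Phi(h-z_\alpha)$. Hence

$$
\mathrm{pr}(b\notin C\mid\hat B=B)\le2\Phi(h-z_\alpha).
$$

Average over $B$ and let $h\downarrow\lambda(m)$. The same convexity argument with $e=0$ shows that $C$ is robust at level $2\alpha$.

(iii) Put $\nu=(1-\tau^{-2})^{1/2}$, and write $S_b=(\tau m+G_1)/\tau+\nu G_2$ with $G_1,G_2$ independent and standard Normal. Apply Lemma 2 to $\tau m+G_1$, with $h>\lambda(\tau m)$. Given $\hat B=B$,

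$$
S_b=Z\pi'/\sigma_b+\eta/\tau+\nu\{G_2+e/(\tau\nu)\}.
$$

Here $\pi'$ is supported on $B$, $\|e\|\le h$, and $\eta$ is centred, strongly log-concave and independent of $G_2$.

Let $q$ be the log-concave density of $\eta$ relative to that of $G$. The relative density of $\eta/\tau+\nu G_2$ at $y$ is $Eq(y/\tau+\nu G)$, which is log-concave by (R3). Choose $\gamma'$ as in (ii). If $e$ were zero, Definition 2 would bound the probability of $\{b\notin C\}$ by $\alpha$. Applying (R5) to $G_2$, with $W=(\eta,A_b)$, bounds the actual probability by $\Phi\{h/(\tau\nu)-z_\alpha\}$. Since $\tau\nu=(\tau^2-1)^{1/2}$, averaging over $B$ and letting $h\downarrow\lambda(\tau m)$ completes the proof. ∎

*Proof of Theorem 2.* (i) We first show that $\lambda(m)\le x$ if $x<z$. Suppose not. Then some system has margin $h\in(x,z]$ at $m$. Discarding the sets that do not contain $J$ can only increase the minimum in (3). The remaining $w_B$ are nonzero and orthogonal to $Z\pi$. After a change of sign if $\delta_b<0$, they have margin $h$ at $|\delta_b|g$.

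By Lemma 1(ii), they have margin $z$ at $(z/h)|\delta_b|g$. But $(z/h)|\delta_b|=\omega x/h<\omega$, contradicting the definition of $\omega$. In the same way, $\lambda(\sqrt2m)\le\sqrt2x$ if $\sqrt2x<z$. Now apply Theorem 1(ii), and Theorem 1(iii) with $\tau=\sqrt2$. The first bound in (i) is trivial for $x\ge z$.

(ii) By Lemma 1(ii), the chosen system has margin $x$ at $|\delta_b|g$. For $B\supseteq J$ we have $u_B^TS_b=u_B^T(\delta_bg+G)$. By Lemma 1(iii) and the symmetry of $G$, with probability at least $\Phi(x-z)$ all of these statistics exceed $z$ in absolute value.

(iii) As in Pratt (1961), $E\ell(C)=\int\mathrm{pr}(b\in C)\,|d\delta_b/db|\,db$. The equation $(\beta-b)^2=t^2\sigma_b^2$ is quadratic in $b$, with discriminant $4t^2(\sigma_\beta^2-t^2\det\Omega)$. Hence $|\delta_b|\le T=\sigma_\beta(\det\Omega)^{-1/2}$, and $|\delta_b|$ takes all but at most one of the values in $(0,T)$ exactly twice. For a nonnegative function $a$, it follows that

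$$
\int a(z|\delta_b|/\omega)\,|d\delta_b/db|\,db=\frac{2\omega}z\int_0^{zT/\omega}a(x)\,dx .
$$

By (i), $\mathrm{pr}(b\in C)$ is at least one of

$$
a_1(x)=\{1-2\Phi(x-z_\alpha)\}_+,\qquad a_2(x)=\Phi(z_\alpha-\sqrt2x)\,1(\sqrt2x<z),
$$

according to the class of $C$. By (ii), $\mathrm{pr}(b\in C_J)\le\bar a(x)+\rho_b$, where $\bar a(x)=1$ for $x<z$ and $\bar a(x)=\Phi(z-x)$ otherwise.

Each $a_i/\bar a$ is nonincreasing. So the ratio $\int_0^X\bar a\big/\int_0^Xa_i$ is at most its value at $X=\infty$. The function $y\Phi(y)+\phi(y)$ is an antiderivative of $\Phi$, and at $\alpha=0.05$ it gives

$$
\int_0^\infty\bar a=z+\phi(0)<2.36,\qquad\int_0^\infty a_1>0.88,\qquad\int_0^\infty a_2>0.99 .
$$

The ratio is therefore below 2.7.

Finally, let $B\not\supseteq J$. Since $Z$ has full rank, $\|Q_BZ\pi\|\to\infty$ as $\min_{j\in J}|\pi_j|\to\infty$. Thus $\rho_b\to0$ for each $b$. The measure $|d\delta_b/db|\,db$ has finite mass $2T$, so $\rho\to0$ by dominated convergence. ∎

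*Proof of Proposition 1.* Let $w$ attain $\omega$. Lemma 1(i) gives $\|w_B\|\le(\omega/z)w_B^Tg$, so

$$
w_B^T\tilde g-r\|w_B\|\ge w_B^Tg-2r\|w_B\|\ge(1-2r\omega/z)\,w_B^Tg .
$$

Hence $w$ has margin $z+r\delta$ at $\delta\tilde g$ for $\delta=\omega/(1-2r\omega/z)$. This proves the upper bound.

Every vector $v$ satisfies $v^Tg\ge v^T\tilde g-r\|v\|$. The system attaining $\tilde\omega$ therefore has margin $z$ at $\tilde\omega g$. This gives $\omega\le\tilde\omega$, and it is the only property used in proving Theorem 2(ii). ∎

*Proof of Theorem 3.* By Lemma 1(iii) with $r=z$, and symmetry, $|u_F^TG|\le\omega^\dagger u_F^Tg$ for all $F$ with probability at least $1-\alpha$. Under $(b,\pi',\gamma')$, choose $B$ containing the support of $\pi'$. Then $u_F^TS_b=u_F^TG$ for every $F\supseteq B$, and the corresponding intersection of slabs is the event required in Definition 1.

For the power, assume by symmetry that $\delta_b\ge2\omega^\dagger$, and put $h=z(\delta_b-\omega^\dagger)/\omega^\dagger$. By Lemma 1(ii), the system has margin $h$ at $(\delta_b-\omega^\dagger)g$. By Lemma 1(iii), with probability at least $\Phi(h)$,

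$$
u_F^T(\delta_bg+G)>\omega^\dagger u_F^Tg\quad\text{for all }F .
$$

Every $B$ is contained in some $F$ that also contains the support of $\pi$. For that $F$, the left side equals $u_F^TS_b$. Hence $b\notin C^\dagger$ on this event. ∎

*Proof of Theorem 4.* (i) Let $\theta$ be the smallest eigenvalue of $Z^TZ$, let $q^2=\chi^2_{L,0.95}$, and put $X=(Z^TZ)^{-1}Z^TS_b$. Accept $b$ if $X$ is within distance $q\theta^{-1/2}$ of a vector with at most $s$ nonzero entries. This can be checked by sorting. Rounding the threshold up to a rational number affects only the constant $c$.

The noise in $X$ has norm at most $\|G\|\theta^{-1/2}$, so the coverage is at least 0.95. If $\pi=0$, $\|G\|\le q$ and $b$ is accepted, then $\delta_b\gamma$ is within $2q\theta^{-1/2}$ of an $s$-sparse vector. Multiplying by $Z$ gives $|\delta_b|\mu\le2q\kappa^{1/2}$. By (4), $|\delta_b|\le2q\kappa^{1/2}\omega/z$, and $q=O(L^{1/2})$.

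(ii) It is NP-complete to decide whether $s$ members of a given family of triples cover a set of $3s$ elements (Garey & Johnson, 1979). Add all singletons to the family, and let $V$ be the resulting $3s\times L$ incidence matrix. For an integer $M$ to be chosen, put

$$
Z=\begin{pmatrix}MV\\I_L\end{pmatrix},\qquad\Omega=I,\qquad\beta=\frac1{20s},\qquad\pi=0,\qquad b=0 .
$$

Let $\gamma$ be the indicator of the singletons. Then $V\gamma$ is a vector of ones, $\delta_0=\beta$, and $\kappa\le1+3LM^2\le4LM^2$.

Suppose there is no cover. Then any $s$ columns of $V$ miss some element, so $\mu\ge M$. By (4),

$$
L^d\kappa^{1/2-\epsilon}\omega\le2L^{d+1/2}(z+L^{1/2})M^{-2\epsilon}.
$$

This is at most $\beta$ if $M$ is a sufficiently large fixed power of $L$. A set with the stated power then excludes zero with probability at least $1/2$.

Suppose instead that there is a cover, with indicator $y$. Then $Vy=V\gamma$, so $\|Z(\gamma-y)\|^2=4s$. The parameter $(0,\beta y,\gamma)$ has $s$ invalid instruments. It gives the same law for $D$, and changes the mean of $Y$ by a vector of norm $2s^{1/2}\beta\le0.1$. The two laws of the data are thus within 0.04 in total variation, and zero is excluded with probability at most 0.09.

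The polynomially many digits of $(Y,D)$ read by the algorithm can be simulated in polynomial time, to within 0.01 in total variation. Repeating the simulation decides the cover problem with bounded error, so $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

*Proof of Proposition 2.* (i) Permutations of the instruments act isometrically on $\mathcal Z$ and fix $g$. By concavity, averaging an optimal system over all permutations preserves (3). The average is nonzero, because $w_B^Tg>0$ for all $B$. The vectors $Q_BZ_j$, $j\notin B$, form a basis of $N_B$. Each averaged $w_B$ is invariant under permutations of this basis, so it is a multiple of $Q_Bg$. By symmetry, the multiple is the same positive number for every $B$.

In (ii) and (iii), use the columns of $Z$ as coordinates and assume $\delta\ge0$.

(ii) Take $w_B$ to be the indicator of the complement of $B$. Then $E\min_Bw_B^T(\delta g+G)=(L-s)(a\delta-t)$ and $\|w_B\|=(L-s)^{1/2}$. This gives the lower bound on $\lambda$.

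For the upper bound, put $\theta=\min(1,a\delta/t)$. Let $\hat B$ index the $s$ largest coordinates of $\theta G+(1-\theta^2)^{1/2}G'$, where $G'$ is an independent copy of $G$. By exchangeability, $E(G_j\mid\hat B=B)=-\theta t$ for $j\notin B$. Thus (6) holds with $h=(L-s)^{1/2}(a\delta-t)_+$, and the converse in Lemma 2 applies.

(iii) Let $w_B$ indicate the weaker instruments outside $B$. Then

$$
w_B^Tg\ge a(s^2-s),\qquad\|w_B\|\le s,\qquad E\min_Bw_B^TG\ge-s\{2\log(2s^2)\}^{1/2}.
$$

Hence $a\omega\le[z+\{2\log(2s^2)\}^{1/2}]/(s-1)$.

Now let $a\delta_b=s^{-1/2}/3$. Then $\|m\|^2=s/3$, so $\|S_b\|^2=L+O_p(s)$. With probability tending to one, more than $s$ coordinates of $S_b$ have square above $\log s$. Taking $B$ to consist of $s$ of them gives $\|Q_BS_b\|^2\le L-s\log s+O_p(s)$. The Anderson–Rubin critical value is $L+O(s)$, so that union contains $b$ with probability tending to one.

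For the weights $Q_Bg$, let $I$ index the $2s$ stronger instruments and take $B\subset I$. Then

$$
u_B^TS_b=\frac{(2s)^{1/2}}3+(2s)^{-1/2}\sum_{j\in I\setminus B}G_j+O_p(1),
$$

where the last term does not depend on $B$. The extreme values of the second term are $\pm(2s)^{1/2}\{\phi(0)+o_p(1)\}$, and $\phi(0)>1/3$. So $u_B^TS_b$ takes both signs, with probability tending to one. Exchanging one element of $B$ changes it by at most $2(2s)^{-1/2}\max_{j\in I}|G_j|=o_p(1)$. Some $B$ therefore has $|u_B^TS_b|\le z$, with probability tending to one. ∎
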